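# A short proof of the Dunajski–Tod theorem on hyper-Kähler metrics with a conformal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Tod showed that a four-dimensional hyper-Kähler metric with a generic homothety K is governed by one second-order equation in three variables. They also showed that the orbit space is Einstein–Weyl and carries a shear-free geodesic congruence with proportional twist and divergence. We prove all of this from the three one-forms obtained by contracting the Kähler forms with K. The proof uses no spinors, no heavenly equation and no normal form for K. It does not use the Jones–Tod theorem or compute any curvature components.

## 1. The theorem and its history

Everything is local and holomorphic. The Riemannian case is deduced in §5.

A *Weyl structure* $(h,\nu)$ is a metric $h$ together with the torsion-free connection $D$ satisfying $Dh=\nu\otimes h$. It is identified with $(f^2h,\nu+2\,d\log f)$. It is *Einstein–Weyl* if the symmetrised Ricci tensor of $D$ is a multiple of $h$. Equivalently, $\mathrm{Ric}(Y,Y)=0$ for every null vector $Y$.

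Let $K$ be a conformal Killing field of an oriented four-manifold $(M,g)$, with $N=g(K,K)\ne0$. The *quotient Weyl structure* on the orbit space $W$ is
$$h_0=N^{-1}g-N^{-2}(K^\flat)^2,\qquad \nu_0=2N^{-1}*(K^\flat\wedge dK^\flat)=-2N^{-1}\iota_K{*dK^\flat}.$$
The last equality fixes our sign convention for $*$ on three-forms.

Given constants $\eta,\rho$ and a function $F(w,\tilde w,u)$, put $\partial_\pm=\frac12(\eta\pm\partial_u)$ and
$$V=\partial_+\partial_-F,\qquad S=\partial_-F_w,\qquad \tilde S=\partial_+F_{\tilde w},\qquad U=F_{w\tilde w}.\tag{1}$$
The Dunajski–Tod equation
$$(\eta F_{\tilde w}+F_{u\tilde w})(\eta F_w-F_{uw})-(\eta^2F-F_{uu})F_{w\tilde w}=4e^{2\rho u}$$
then reads
$$S\tilde S-VU=e^{2\rho u}.\tag{2}$$
Where $V\neq0$, define
$$\omega=\frac{S\,dw+\tilde S\,d\tilde w}{2V},\qquad \chi=V\,du+\frac{S\,dw-\tilde S\,d\tilde w}{2},$$
$$h=-e^{2\rho u}dw\,d\tilde w-\chi^2,\qquad \nu=2\eta\,\omega+4\rho\,\chi/V.$$
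These are the $V,\omega,h,\nu$ of [DT].

**Theorem** ([DT], Proposition 2.2, Corollary 2.3 and §8). *Let $g$ be an anti-self-dual vacuum metric. Let $K$ be a non-null vector field with $\mathcal L_Kg=\eta g$, where $\eta$ is constant. Suppose that the self-dual part $\phi$ of $\nabla K$ is non-degenerate or zero.*

**(a)** *There are coordinates $(t,u,w,\tilde w)$, a constant $\rho$ and a solution $F$ of (2) with $V\neq0$ such that*
$$K=\partial_t,\qquad g=e^{\eta t}\big(V^{-1}h+V(dt+\omega)^2\big).\tag{3}$$

**(b)** *Conversely, every solution of (2) with $V\ne0$ defines such a pair $(g,K)$ by (3).*

**(c)** *The quotient Weyl structure is $(h,\nu)$, and it is Einstein–Weyl.*

**(d)** *The $u$-lines form a shear-free geodesic congruence of $(h,\nu)$, with divergence $-i\rho/V$ and twist $\eta/(2V)$.*

Thus the solutions of (2) give exactly the Einstein–Weyl quotients of these pairs $(g,K)$. The standing assumptions of [DT, §2] are that $\eta$ is a nonzero constant, that $\det\phi\ne0$, and that $K$ is not hypersurface-orthogonal. Section 5 compares the two statements in detail.

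### Earlier proofs

The only proof of the whole statement that I know is the original one. It proceeds as follows.

1. Start from Plebański's first heavenly equation [Pl].
2. Constrain $\nabla K$ by spinor curvature identities.
3. Bring $K$ to a linear normal form.
4. Substitute a homogeneous potential, written in logarithmic coordinates.
5. Invoke the Jones–Tod theorem [JT] for the Einstein–Weyl property.

The linear form of $K$ and the homogeneity of the potential each require a gauge choice, which is not carried out there. The logarithmic coordinates also require $\rho\neq\pm\eta$.

Calderbank and Pedersen [CP] gave a differential-geometric proof of the Jones–Tod theorem. Through a general theory of Kähler–Weyl structures and monopoles, they characterised hyper-Kähler quotients by the existence of a congruence as in (d). Bogdanov [B] and Berjawi, Ferapontov, Kruglikov and Novikov [BFKN] take equation (2) as given. The latter recover its Einstein–Weyl structure by imposing the Einstein–Weyl equations on a family of equations containing it.

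### What is new

The contribution is the proof. The coordinates come from the Frobenius theorem applied to two one-forms, and $K=\partial_t$ holds in them automatically. Equation (2) is not derived by substitution: it is the equation that $F$ is chosen to satisfy. The Jones–Tod theorem is replaced by an explicit formula for $D$ and three vector identities, and the same formula gives (d) in one line. The cases $\eta=0$, $\rho=0$ and $\rho=\pm\eta$ are included.

Several ideas are borrowed. Coframes of this kind are familiar for tri-holomorphic symmetries; see [GT]. In [DT, §8], structure equations similar to ours are deduced *from* the normal form and then integrated back by the Frobenius theorem. We obtain them first, from Cartan's formula. The null surfaces used in §4 are Penrose's [Pe], and their link with the Einstein–Weyl condition is due to Cartan [C].

## 2. Contracting with K

We use the usual dictionary between anti-self-dual vacuum and hyper-Kähler metrics. The metric is anti-self-dual vacuum exactly when the bundle of self-dual two-forms is flat. That is, there are parallel skew endomorphisms $I_1,I_2,I_3$ satisfying the quaternion relations, whose forms $\Sigma_j=g(I_j\cdot,\cdot)$ are self-dual.

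Such a triple is parallel if and only if the $\Sigma_j$ are closed. (Write $\nabla\Sigma=A\times\Sigma$. Closedness says $I_kA_j=I_jA_k$. Hence $A_1=I_3A_2=I_3I_1A_3=I_3I_1I_2A_1=-A_1$, and $A=0$.)

Identify $p\in\mathbb C^3$ with $\sum p_jI_j$, so that $pq=-p\cdot q+p\times q$. Regard $\Sigma$ as a $\mathbb C^3$-valued two-form.

Write $\nabla K=\frac\eta2+\phi+\psi$, with $\psi$ anti-self-dual, and put $a=2\phi$. For constant $p$ we have $\mathcal L_Kp=[p,\nabla K]=p\times a$. A homothety preserves $\nabla$, so $\mathcal L_Kp$ is parallel and $a$ is constant. Therefore
$$\mathcal L_K\Sigma=\Lambda\Sigma,\qquad\text{where }\ \Lambda p=\eta p+a\times p.$$
By hypothesis $a\cdot a\neq0$ or $a=0$. After a constant rotation we may therefore write $a=-i\rho k$, with $k=(0,0,1)$.

Now set
$$\sigma=\iota_K\Sigma,\qquad \theta=K^\flat/N.$$
For vectors $X,Y$ we always write $x=\sigma(X)$ and $y=\sigma(Y)$. The vectors $K,I_1K,I_2K,I_3K$ are orthogonal, each of squared length $N$. Hence $X=(\theta(X)+x/N)K$, and
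$$g=N\theta^2+N^{-1}\sigma\cdot\sigma,\qquad \Sigma(X,Y)=\theta(X)y-\theta(Y)x+N^{-1}x\times y.\tag{4}$$
Since $d\Sigma=0$, Cartan's formula gives
$$d\sigma=\Lambda\Sigma.\tag{5}$$
We also have $\mathcal L_K\sigma=\Lambda\sigma$, $\mathcal L_K\theta=0$ and $KN=\eta N$.

## 3. Proof of (a) and (b)

Put $\sigma_\pm=\sigma_1\pm i\sigma_2$, $\Sigma_\pm=\Sigma_1\pm i\Sigma_2$ and $\theta_\pm=\theta\pm i\sigma_3/N$. In the coframe $(\theta_\pm,\sigma_\pm)$, formula (4) becomes
$$g=N\theta_+\theta_-+N^{-1}\sigma_+\sigma_-,\qquad \Sigma_\pm=\theta_\pm\wedge\sigma_\pm,\qquad -2i\Sigma_3=N\theta_+\wedge\theta_-+N^{-1}\sigma_+\wedge\sigma_-.\tag{6}$$

**Coordinates.** By (5), $d\sigma_\pm=(\eta\pm\rho)\,\theta_\pm\wedge\sigma_\pm$. If $\eta+\rho\ne0$, the Frobenius theorem gives functions $s,w$ with $\sigma_+=e^{(\eta+\rho)s}dw$. Differentiating shows that $\theta_+\equiv ds$ modulo $dw$.

If $\eta+\rho=0$, the same conclusions hold. Indeed $\sigma_+$ is closed, so $\sigma_+=dw$, and $d\Sigma_+=0$ says that $\theta_+$ is closed on the level sets of $w$.

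Treat $\sigma_-$ in the same way. We obtain coordinates $s=t+u$, $\tilde s=t-u$, $w$, $\tilde w$ and functions $V\neq0$, $S$, $\tilde S$ such that
$$\begin{aligned}\sigma_+&=e^{(\eta+\rho)s}dw,&\qquad \theta_+&=ds+(S/V)\,dw,&\qquad N&=e^{\eta t}V,\\ \sigma_-&=-e^{(\eta-\rho)\tilde s}d\tilde w,&\qquad \theta_-&=d\tilde s+(\tilde S/V)\,d\tilde w.\end{aligned}\tag{7}$$

Since $\sigma_\pm(K)=0$ and $\theta_\pm(K)=1$, we have $K=\partial_t$. Since $\theta_\pm$ and $e^{-\eta t}N$ are $K$-invariant, $V,S,\tilde S$ do not depend on $t$. From (7) we read off
$$\theta=dt+\omega,\qquad i\sigma_3=e^{\eta t}\chi,\qquad \sigma\cdot\sigma=e^{2\eta t}h.\tag{8}$$
So (4) is already the metric (3). It remains to find $F$.

**The potential.** *Define* $U$ by (2). Then (6) and (7) give
$$-2i\Sigma_3=e^{\eta t}\big(V\,ds\wedge d\tilde s+S\,dw\wedge d\tilde s+\tilde S\,ds\wedge d\tilde w+U\,dw\wedge d\tilde w\big).$$
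For $f$ independent of $t$ we have $\partial_s(e^{\eta t}f)=e^{\eta t}\partial_+f$ and $\partial_{\tilde s}(e^{\eta t}f)=e^{\eta t}\partial_-f$. Hence $d\Sigma_3=0$ is equivalent to
$$S_{\tilde w}=\partial_-U,\qquad \tilde S_w=\partial_+U,\qquad V_w=\partial_+S,\qquad V_{\tilde w}=\partial_-\tilde S.\tag{9}$$

Take any $F(w,\tilde w,u)$ with $F_{w\tilde w}=U$. The operators $\partial_w,\partial_{\tilde w},\partial_\pm$ are locally surjective, so (9) lets us correct $F$ three times.

1. The function $S-\partial_-F_w$ depends only on $(w,u)$. Remove it by adding a function of $(w,u)$ to $F$.
2. The function $\tilde S-\partial_+F_{\tilde w}$ depends only on $(\tilde w,u)$. Remove it by adding a function of $(\tilde w,u)$.
3. Now $V-\partial_+\partial_-F$ depends only on $u$. Remove it by adding a function of $u$.

No correction disturbs an equation already obtained. So (1) holds, and (2) holds by the definition of $U$. This proves (a).

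**The converse.** Given a solution $F$, define $g$ and $\Sigma$ by (1), (7) and (6). Then $g$ is the metric (3), and $\Sigma$ is a quaternionic triple for it. The forms $\Sigma_\pm$ are visibly closed. So is $\Sigma_3$, because (1) implies (9). Thus $g$ is anti-self-dual vacuum.

The field $\partial_t$ has squared length $e^{\eta t}V\ne0$. It scales $g,\Sigma_\pm,\Sigma_3$ with weights $\eta,\eta\pm\rho,\eta$, so $a=-i\rho k$. This proves (b). ∎

## 4. Proof of (c) and (d)

Define a bilinear map on $\mathbb C^3$ by
$$B(x,y)=2(a\cdot x)\,y+(a\cdot y)\,x-(x\cdot y)\,a-\tfrac\eta2\,x\times y.$$
Since $a\times(x\times y)=(a\cdot y)x-(a\cdot x)y$, it has three properties.

* **(B1)** $B(x,y)-B(y,x)=-\Lambda(x\times y)$.
* **(B2)** $B(x,y)\cdot y=2(a\cdot x)(y\cdot y)$.
* **(B3)** If $n\neq0$ and $n\cdot n=n\cdot x=0$, then $x\times n\in\mathbb Cn$ and $B(x,n)\equiv\Lambda(x\times n)$ modulo $n$.

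For (B3), note that $n\times(x\times n)=0$, and that both sides are then congruent to $(a\cdot n)x$.

**The connection.** The map $Y\mapsto y=\sigma(Y)$ identifies vector fields on $W$ with functions $y\colon M\to\mathbb C^3$ satisfying $Ky=\Lambda y$. Define $D$ by
$$\sigma(D_XY)=Xy-\theta(X)\,\Lambda y+N^{-1}B(x,y),\tag{10}$$
where on the right $X$ is any lift to $M$.

The right side vanishes for $X=K$, so the choice of lift does not matter. Under the flow of $K$ it transforms like $y$, because $B$ commutes with rotations about $a$ and $KN=\eta N$. So $D$ is a connection on $W$.

**It is torsion-free.** Use horizontal lifts, meaning $\theta(X)=\theta(Y)=0$. By (4) and (5),
$$Xy-Yx-\sigma([X,Y])=d\sigma(X,Y)=N^{-1}\Lambda(x\times y).$$
Adding $N^{-1}$ times (B1) gives $D_XY-D_YX-[X,Y]=0$.

**It satisfies $Dh=\nu\otimes h$.** By (8), we have $h(Y,Y)=e^{-2\eta t}y\cdot y$ and $a\cdot x=-\rho e^{\eta t}\chi(X)$. For horizontal $X$ we also have $dt(X)=-\omega(X)$. So (B2) gives
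$$(D_Xh)(Y,Y)=\big(2\eta\,\omega(X)-4N^{-1}a\cdot x\big)\,h(Y,Y)=\nu(X)\,h(Y,Y).$$

**It is the quotient structure.** By (4) and (8), $h_0=V^{-2}h$. For horizontal $X$ we have $XN=-2g((\phi+\psi)K,X)$ and $a\cdot x=2g(\phi K,X)$. Therefore
$$(\nu-2\,d\log V)(X)=-N^{-1}(2XN+4a\cdot x)=-4N^{-1}g((\phi-\psi)K,X).$$
This equals $\nu_0(X)$, because $*dK^\flat=2g((\phi-\psi)\cdot,\cdot)$.

**It is Einstein–Weyl.** Fix a constant null vector $n\ne0$. By (4), the kernel of the closed two-form $n\cdot\Sigma$ consists of the vectors $X$ with
$$n\cdot x=0,\qquad x\times n=N\theta(X)\,n.$$
By (B3), $\sigma$ maps this kernel isomorphically onto the plane $n^\perp$. The kernel of a closed form of constant rank is integrable. Let $L$ be a leaf. It projects to a surface $\bar L\subset W$.

Let $Y$ be the null vector field along $\bar L$ defined by $y=n$ on $L$. Then $T\bar L=Y^\perp$. For $X$ tangent to $\bar L$, evaluate (10) on the lift tangent to $L$. Then $Xy=0$, and (B3) gives
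$$\sigma(D_XY)=N^{-1}\big(B(x,n)-\Lambda(x\times n)\big)\in\mathbb Cn.$$
So the line $\mathbb CY$ is parallel along $\bar L$. In particular, the curvature $R$ of $D$ satisfies $R(Z,Y)Y\in\mathbb CY$ for $Z\in Y^\perp$.

For arbitrary $Z$ we have $R(Z,Y)Y\in Y^\perp$, because $D$ is conformal and $Y$ is null. Hence the map $Z\mapsto R(Z,Y)Y$ sends each term of the flag
$$TW\supset Y^\perp\supset\mathbb CY\supset0$$
into the next. Its trace $\mathrm{Ric}(Y,Y)$ is therefore zero. Every nonzero null vector at every point of $W$ arises from some $n$ and $L$. This proves (c).

**The congruence.** By (7) and (8), the unit vector field $T=iV^{-1}\partial_u$ has $\sigma(T)=e^{\eta t}k$. Since $a=-i\rho k$, formula (10) gives
$$\sigma(D_XT)\equiv V^{-1}B(x,k)\equiv-\frac{i\rho}{V}\,x+\frac{\eta}{2V}\,k\times x\pmod k.$$
Taking $X=T$ shows that $T$ is geodesic. On $T^\perp$ the right side is a scalar plus a multiple of the rotation through a right angle, so the shear vanishes. The two coefficients are, by definition, the divergence and the twist. This proves (d). ∎

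We normalise divergence and twist as in [CP], up to orientation. The numerical factors printed in [DT, §8] are different, which does not affect the proportionality.

## 5. Remarks on the scope of the statement

Nothing in this section is used in the proof.

**The hypotheses cannot be weakened.** By (b), the normal form (3) forces $\eta$ to be constant, $K$ to be non-null, and $\phi$ to be non-degenerate or zero. Non-constant $\eta$ (the type N exception) and nonzero degenerate $\phi$ are also set aside in [DT]. For the latter case see [D].

Non-nullity is implicit in [DT], whose formulas divide by $g(K,K)$. When $\rho=\pm\eta$ it has to be assumed, as the null field $w\partial_w+z\partial_z$ of the flat metric $dw\,d\tilde w+dz\,d\tilde z$ shows.

When $\rho\ne0,\pm\eta$, non-nullity holds automatically on a dense open set. Suppose instead that $N\equiv0$. Then $\nabla_KK=\eta K$. At a point where $K\neq0$, the vectors $pK$ span a totally null space, so $pK=0$ for some $p\ne0$. At that point
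$$(p\times a)K=[K,pK]=p\nabla_KK-\nabla_{pK}K=0.$$
Thus $p$ and $p\times a$ are both non-invertible, hence null. This forces $p\propto(1,\pm i,0)$. So one of $\sigma_\pm$ vanishes on an open set, contradicting $d\sigma_\pm=(\eta\pm\rho)\Sigma_\pm$.

**Riemannian signature.** A Riemannian hyper-Kähler metric and its homotheties are real-analytic, so we may complexify. The vector $a$ is real, so the hypothesis on $\phi$ is automatic and $\rho$ is imaginary. Since $\sigma_-=\bar\sigma_+$ and $\theta_-=\bar\theta_+$, we may take $\tilde s=\bar s$ and $\tilde w=-\bar w$ in (7). Then $t,V,U$ are real, $u$ is imaginary and $\tilde S=-\bar S$. Conjugation preserves the linear system (1), so $F$ may be replaced by its real part. These are the Euclidean reality conditions of [DT, §4].

**The word "equivalent".** Corollary 2.3 of [DT] calls (2) equivalent to the Einstein–Weyl equations. This holds in the sense of (a)–(c): the solutions of (2) give precisely the Einstein–Weyl quotients. It cannot be strengthened to say that every $F$ for which $(h,\nu)$ is Einstein–Weyl solves (2).

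To see this, take $F=ce^{\rho u}r$ with $r=w+\tilde w$. Equation (2) becomes $c^2(\eta^2-\rho^2)=4$. Define $\xi$ by $\eta\xi=(\eta^2-\rho^2)u-\rho\log r$, and put $\gamma=d\xi+(dw-d\tilde w)/r$. After dividing $h$ by $-r^2e^{2\rho u}$, the Weyl structure is
$$\left(\frac{dw\,d\tilde w}{r^2}+\frac{c^2\eta^2}{16}\gamma^2,\ \ \frac{2\eta\rho}{\eta^2-\rho^2}\,\gamma\right).$$
The choices $(\eta,\rho,c^2)=(2,1,\frac43)$ and $(1,-2,\frac{16}3)$ give the same Weyl structure, but only the first solves (2).
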